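\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\renewcommand{\phi}{\varphi}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm-}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Knot quandles can be bi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

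\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent
We prove that the quandles of the figure-eight knot and of infinitely many other knots are bi-orderable. We also show that a non-trivial fibered knot can have this property only if its Alexander polynomial has a positive real root.
\end{abstract}

\section*{Introduction}

The Alexander polynomial has much to say about orders on knot groups. Perron and Rolfsen~\cite{PR} proved that the group of a fibered knot is bi-orderable if all roots of the polynomial are real and positive. In the other direction, Clay and Rolfsen~\cite{CR} proved that a non-trivial fibered knot with a bi-orderable group has at least one such root.

A knot~$K$ also has a quandle~$\rmQ K$, introduced by Joyce~\cite{Joyce} and Matveev~\cite{Matveev}, and we can ask for linear orders that are preserved by its operation. Here the two sides behave very differently. A bi-order on a group gives a right order on every conjugacy class~\cite{DDHPV}, but the conjugation quandle of a non-trivial group never has a left order~\cite{BPS}. Bardakov, Passi, and Singh~\cite[Problem~3.16]{BPS} posed the problem of deciding whether link quandles are left- or right-orderable.

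Raundal, Singh, and Singh~\cite{RSS} deduced from the Perron--Rolfsen theorem that many prime fibered knots have right-orderable quandles. They also showed that the trefoil quandle has no order on either side, and that the quandles of certain positive links are not bi-orderable. Gupta and Raundal~\cite{GR} examined bi-orderability for knots with at most eight crossings, by comparing the arcs of a diagram. That method can only rule orders out, and it leaves the figure-eight knot undecided. To our knowledge, no non-trivial knot has been shown to have a left-orderable quandle, let alone a bi-orderable one.

In this paper, we show that such knots exist. The following is a special case of our main result, Theorem~\ref{thm:main}.

\begin{thm-}
Let~$K$ be a non-trivial fibered or two-bridge knot. If its Alexander polynomial is irreducible over~$\bbQ$ and all of its roots are real and positive, then~$\rmQ K$ is bi-orderable.
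\end{thm-}

This applies to the figure-eight knot and to infinitely many twist knots. As an application, the integral quandle rings of these knots have only trivial idempotents.

For a bi-order on the quandle, it is not enough that conjugation by a meridian preserves an order on the commutator subgroup of the knot group. It also has to shrink every difference of two meridians. The lower central series is badly suited to this, because it has many subquotients on which the meridians act trivially. We filter by a single irrational eigendirection of the monodromy instead. After that, only one invariant leading term is left, and it is never the leading term of a difference.

Some condition on the roots is necessary. The next result is Theorem~\ref{thm:root}.

\begin{thm-}
If the quandle of a non-trivial fibered knot is bi-orderable, then its Alexander polynomial has a positive real root.
\end{thm-}

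The two theorems do not add up to a classification, and Remark~\ref{rem:limits} names some knots that they leave open.

The paper is organized as follows. Section~\ref{sec:orders} reviews ordered quandles, and Section~\ref{sec:roots} produces roots from orders. In Section~\ref{sec:lifting}, we use Fox derivatives to lift homomorphisms out of the commutator subgroup of a knot group. Section~\ref{sec:leading} contains the key estimate for Magnus expansions. In Section~\ref{sec:knots}, we construct the orders and give examples.

\section{Ordered quandles}\label{sec:orders}

In this section we fix our conventions and record two elementary consequences of bi-orderability.

\begin{definition}
A {\em quandle} is a set~$Q$ with a binary operation~$*$ such that, for each~$y$, the map~$x\mapsto x*y$ is an automorphism that fixes~$y$. A linear order on~$Q$ is a {\em right order} if~$x<y$ implies~$x*z<y*z$ for all~$z$. It is a {\em left order} if~$x<y$ implies~$z*x<z*y$ for all~$z$. A {\em bi-order} is an order with both properties.
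\end{definition}

In a bi-ordered quandle, the product of two distinct elements lies strictly between them, because~$x*x=x$ and~$y*y=y$.

\begin{example}
For a real number~$t\neq0$, the operation~$x*y=tx+(1-t)y$ turns~$\bbR$ into a quandle. The usual order is a right order if~$t>0$, and a left order if~$t<1$. See~\cite{RSS}.
\end{example}

Let~$K$ be an oriented knot in the~$3$--sphere, with group~$G$. We need the following facts from~\cite{Joyce,Matveev}. The group~$G$ acts transitively on~$\rmQ K$, and there is a map~$x\mapsto m_x$ from~$\rmQ K$ onto the conjugacy class of meridians such that
\[
y*x=m_x\cdot y\qquad\text{and}\qquad m_{g\cdot x}=gm_xg^{-1}.
\]
The quandle has more than one element unless~$K$ is trivial. Ryder~\cite{Ryder} has shown that, for a non-trivial knot, the map~$x\mapsto m_x$ is injective if and only if the knot is prime.

The commutator subgroup~$N$ of~$G$ is generated by the {\em differences}~$m_ym_x^{-1}$. It acts transitively on~$\rmQ K$, too, because~$G=N\langle m_x\rangle$ and~$m_x$ fixes~$x$. Conjugation by a meridian induces an automorphism of~$\rmH_1(N;\bbQ)$ that does not depend on the meridian. Its characteristic polynomial is a scalar multiple of the Alexander polynomial~$\Delta_K$, which we normalize to be a polynomial with non-zero constant term. The set of roots of~$\Delta_K$ is closed under inversion, we have~$\Delta_K(1)=\pm1$, and the degree of~$\Delta_K$ is at most twice the genus. See~\cite{Lickorish}.

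The following obstruction is a variant of one in~\cite[Sec.~6]{RSS}.

\begin{proposition}\label{prop:positive}
If a non-trivial knot has a diagram in which all crossings have the same sign, then its quandle is not bi-orderable.
\end{proposition}

\begin{proof}
We can number the arcs cyclically so that all crossing relations take the form~$x_{i+1}=x_i*y_i$, where~$y_i$ is an arc as well. Suppose that there is a bi-order. If~$x_{i+1}$ is maximal among the arcs, then it cannot lie strictly between~$x_i$ and~$y_i$, so that~$x_i=y_i=x_{i+1}$. Going around the knot, we find that all arcs represent the same element. Since they generate the quandle, the knot is trivial.
\end{proof}

The {\em quandle ring}~$\bbZ[Q]$ is the free abelian group on~$Q$ with the bilinear extension of the operation. Compare~\cite{ST} for idempotents in the commutative case.

\begin{proposition}\label{prop:idempotents}
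If~$Q$ is bi-orderable, then the only non-zero idempotents of~$\bbZ[Q]$ are the elements of~$Q$.
\end{proposition}

\begin{proof}
Let~$u=\alpha_1x_1+\dots+\alpha_rx_r$ be an idempotent, with non-zero coefficients and~$x_1>\dots>x_r$. The coefficient of~$x_1$ in~$u^2$ is~$\alpha_1^2$, so that~$\alpha_1=1$. Suppose that~$r\geqslant2$, and let~$z$ be the maximum of~$x_1*x_2$ and~$x_2*x_1$. Then~$x_2<z<x_1$, and we have~$x_i*x_j<z$ whenever~$i+j\geqslant4$. Therefore, the coefficient of~$z$ in~$u^2$ is~$\alpha_2$ or~$2\alpha_2$. Its coefficient in~$u$ is zero, a contradiction.
\end{proof}

\section{From orders to roots}\label{sec:roots}

A bi-order on~$\rmQ K$ induces only a partial order on the knot group, so that the theorem of Clay and Rolfsen does not apply. In this section we show that the partial order still defines a real-valued homomorphism, in the manner of H\"older's theorem on Archimedean groups.

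\begin{theorem}\label{thm:root}
If~$K$ is a non-trivial fibered knot and~$\rmQ K$ is bi-orderable, then~$\Delta_K$ has a positive real root.
\end{theorem}

\begin{proof}
Choose a bi-order. The group~$G$ acts by order-preserving bijections. For~$g$ and~$h$ in~$G$, we write~$g\leqslant h$ if~$g\cdot y\leqslant h\cdot y$ for all~$y$. This preorder is invariant under multiplication on both sides. Since our order is a left order, the inequality~$x\leqslant y$ implies~$m_x\leqslant m_y$. The differences~$d(x,y)=m_ym_x^{-1}$ satisfy
\[
d(y,z)d(x,y)=d(x,z)\qquad\text{and}\qquad gd(x,y)g^{-1}=d(g\cdot x,g\cdot y).
\]
It follows that~$1\leqslant d(x',y')\leqslant d(x,y)$ whenever~$x\leqslant x'\leqslant y'\leqslant y$.

As~$K$ is fibered, the group~$N$ is finitely generated. Therefore, there are elements~$u<v$ such that~$N$ is generated by the differences~$d(x,y)$ with~$u\leqslant x\leqslant y\leqslant v$. We set~$T=d(u,v)$ and~$m=m_u$. Every element of~$N$ lies between~$T^{-k}$ and~$T^k$ for some~$k\geqslant1$. We have~$T\cdot u=u*v>u$, and~$N$ is transitive, so that the sequence~$(T^i\cdot u)_{i\in\bbZ}$ is strictly increasing and unbounded in both directions.

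Our first claim is that, for each~$j\geqslant1$, there is an~$n\geqslant1$ with
\begin{equation}\label{eq:expand}
T^j\leqslant m^{-n}Tm^n.
\end{equation}
The sequence~$v_n=m^{-n}\cdot v$ is increasing, because~$m\cdot v=v*u<v$. Let~$L$ be the set of elements that lie below some~$v_n$. If~$u\leqslant x\leqslant v$ and~$y\in L$, then
\[
m_x\cdot y\leqslant\max(x,y)\qquad\text{and}\qquad m_x^{-1}\cdot y\leqslant m^{-1}\cdot y,
\]
so that both of these elements are in~$L$. Thus~$L$ is invariant under~$N$, and it is all of~$\rmQ K$. Now choose~$k\geqslant1$ with~$v\leqslant T^k\cdot u$. Conjugating~$T$ by its own powers gives
\[
T=d(T^{ik}\cdot u,T^{ik}\cdot v)\leqslant d(T^{ik}\cdot u,T^{(i+1)k}\cdot u).
\]
We multiply these inequalities for~$0\leqslant i<j$ and get
\[
T^j\leqslant d(u,T^{jk}\cdot u)\leqslant d(u,v_n)=m^{-n}Tm^n
\]
for large~$n$, as claimed.

Our second claim is that~$g\cdot u\geqslant u$ implies~$g\geqslant T^{-1}$ for all~$g$ in~$N$. Indeed, we have~$gmg^{-1}\geqslant m$, hence~$gm^ng^{-1}\geqslant m^n$, and hence~$g\geqslant m^ngm^{-n}$ for all~$n\geqslant1$. Choose~$j$ with~$g\geqslant T^{-j}$, and then~$n$ as in~\eqref{eq:expand}. This gives~$g\geqslant m^nT^{-j}m^{-n}\geqslant T^{-1}$.

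Let~$\nu(g)$ be the integer with~$T^{\nu(g)}\cdot u\leqslant g\cdot u<T^{\nu(g)+1}\cdot u$. The second claim, applied to~$T^{-\nu(g)}g$ and to~$g^{-1}T^{\nu(g)+1}$, shows
\begin{equation}\label{eq:sandwich}
T^{\nu(g)-1}\leqslant g\leqslant T^{\nu(g)+2}.
\end{equation}
The function~$\nu$ is monotone, with~$\nu(T^i)=i$. By~\eqref{eq:sandwich}, it is a quasimorphism on~$N$. Its homogenization~$f(g)=\lim\nu(g^j)/j$ is a monotone homogeneous quasimorphism with~$f(T)=1$.

The function~$f'(g)=f(m^{-1}gm)$ is monotone and homogeneous, too. We apply it to the inequalities~\eqref{eq:sandwich} for~$g^j$, divide by~$j$, and pass to the limit. The result is~$f'=\lambda f$, where~$\lambda=f'(T)\geqslant0$. The numbers~$\lambda^n=f(m^{-n}Tm^n)$ are unbounded by~\eqref{eq:expand}, so that~$\lambda>1$. On the other hand, the quasimorphisms~$f$ and~$f'$ differ by an automorphism of~$N$, so that they have the same finite defect. That defect must be zero. Thus~$f$ is a non-zero homomorphism~$N\to\bbR$, and it is an eigenvector for conjugation by~$m^{-1}$. The eigenvalue~$\lambda$ is a root of~$\Delta_K$.
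\end{proof}

\begin{example}
The knots~$7_7$ and~$8_{20}$ are fibered, with Alexander polynomials~$t^4-5t^3+9t^2-5t+1$ and~$(t^2-t+1)^2$. Neither polynomial has a real root, so that neither quandle is bi-orderable.
\end{example}

\section{Lifting homomorphisms}\label{sec:lifting}

For a fibered knot, the group~$N$ is free. In this section we describe a weaker property that is sufficient for our purposes. The results are in the spirit of Stallings' theorem~\cite{Stallings}, and we include proofs because we need them with twisted coefficients.

\begin{definition}
Elements~$e_1,\dots,e_n$ form a {\em rational basis} of a group~$N$ if~$N$ is the direct limit of a sequence of groups with finite presentations
\[
\langle\,e_1,\dots,e_n,f_1,\dots,f_k\mid r_1,\dots,r_k\,\rangle,
\]
along maps that preserve the~$e_j$, and the~$k\times k$ matrix of the exponent sums of the~$f$'s in the~$r$'s is non-singular. The number~$k$ may vary along the sequence.
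\end{definition}

The classes of the~$e_j$ then form a basis of~$\rmH_1(N;\bbQ)$.

\begin{proposition}\label{prop:basis}
If the degree~$n$ of~$\Delta_K$ is twice the genus of~$K$, then the commutator subgroup of the knot group has a rational basis.
\end{proposition}

\begin{proof}
Let~$\Sigma$ be a Seifert surface of minimal genus, and let~$e_1,\dots,e_n$ be free generators of its fundamental group. Let~$Y$ be the knot exterior cut open along~$\Sigma$. By hypothesis, the Seifert matrix is non-singular, so that both inclusions~$\Sigma\to Y$ are rational homology equivalences.

In the infinite cyclic cover, let~$Y_i$ be the union of the~$i$ copies of~$Y$ on either side of a fixed lift of~$\Sigma$. Then~$N$ is the direct limit of the groups~$\pi_1Y_i$. By Mayer--Vietoris, the inclusion~$\Sigma\to Y_i$ is a rational homology equivalence. The compact~$3$--manifold~$Y_i$ has non-empty boundary and Euler characteristic~$1-n$. Therefore, its group has a presentation with generators~$f_1,\dots,f_k$ and~$k-n$ relators. We add the~$e_j$ as generators, together with~$n$ relators that express them in terms of the~$f$'s. The matrix of exponent sums is non-singular because the~$e_j$ span~$\rmH_1(Y_i;\bbQ)$.
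\end{proof}

For the rest of this section and in the next one, let~$N$ be any group with a rational basis~$e_1,\dots,e_n$.

\begin{lemma}\label{lem:lift}
Let~$E\to B$ be a surjection of groups with abelian kernel~$M$, and let~$\psi\colon N\to B$ be a homomorphism. Suppose that~$M$ is a module over a commutative local~$\bbQ$--algebra~$(\Lambda,\frm)$, and that the conjugation action of~$N$ on~$M$ is given by a character~$\chi\colon N\to1+\frm$. Then every choice of lifts of the elements~$\psi(e_j)$ extends uniquely to a lift~$N\to E$ of~$\psi$.
\end{lemma}

\begin{proof}
Unique lifts are compatible with the direct limit, so that we can assume that~$N$ is given by one of the finite presentations. Choose arbitrary lifts of the elements~$\psi(f_s)$. The relators then evaluate to elements of~$M$. If we multiply the chosen lifts on the left by elements~$u_s$ of~$M$, then the value of~$r_t$ changes by
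\[
\sum_s\chi\Big(\frac{\partial r_t}{\partial f_s}\Big)u_s,
\]
where the derivatives are those of Fox~\cite{Fox}. Modulo~$\frm$, the matrix of this linear map is the matrix of exponent sums. It is therefore invertible over~$\Lambda$, and exactly one choice of the~$u_s$ makes all relators vanish.
\end{proof}

Let~$\calA$ be the algebra of real power series in non-commuting variables~$X_1,\dots,X_n$, and let~$\calL\subset\calA$ be the closed Lie subalgebra that they generate. We identify~$V=\rmH_1(N;\bbR)$ with the span of the~$X_j$ by sending~$e_j$ to~$X_j$.

\begin{proposition}\label{prop:Magnus}
There is a unique homomorphism~$\iota\colon N\to\exp\calL$ such that~$\iota(e_j)=\exp X_j$. The linear part of~$\iota(g)$ is the class of~$g$ in~$V$. For every automorphism~$\phi$ of~$N$, the continuous endomorphism~$\hat\phi$ of~$\calA$ with~$\hat\phi(X_j)=\log\iota\phi(e_j)$ satisfies~$\hat\phi\iota=\iota\phi$. If~$N$ is residually torsion-free nilpotent, then~$\iota$ is injective.
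\end{proposition}

\begin{proof}
The group~$\exp\calL$ is the limit of a tower of central extensions by real vector spaces. Lemma~\ref{lem:lift}, with~$\chi=1$, gives the existence and uniqueness of~$\iota$. The same lemma shows that a homomorphism from~$N$ to~$\exp\calL$, or to the group~$\exp\mathfrak{t}$ of a nilpotent real Lie algebra~$\mathfrak{t}$, is determined by its values on the~$e_j$. This proves the next two statements. It also shows that every homomorphism~$N\to\exp\mathfrak{t}$ factors through~$\iota$. By Malcev's theorem, every torsion-free nilpotent group embeds into a group of the form~$\exp\mathfrak{t}$, and the last statement follows.
\end{proof}

\section{Irrational directions}\label{sec:leading}

Let~$H$ be the image of~$N$ in~$V$. We choose a basis~$a,b_1,\dots,b_{n-1}$ of~$V$ and write~$\ell\colon V\to\bbR$ for the coefficient of~$a$. Throughout this section, we assume that
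\begin{equation}\label{eq:irrational}
\ell\text{ is injective on }H.
\end{equation}
Elements of~$\calA$ are power series in the new basis. A word has {\em type}~$(p,q)$ if it contains~$p$ of the letters~$b_j$ and~$q$ copies of the letter~$a$. Let~$\frb^p$ be the ideal of the series in which every word contains at least~$p$ of the letters~$b_j$. A Lie series in~$a$ alone is a multiple of~$a$, so that
\begin{equation}\label{eq:modb}
\iota(g)\equiv\exp(\ell(g)a)\pmod{\frb^1}.
\end{equation}

We will show that the words with the fewest~$b$'s in~$\iota(g)-1$ contain at least as many~$a$'s as~$b$'s. The tool is a generic triangular representation; see~\cite{Lewin} for the classical use of these.

\begin{definition}
Let~$C$ be a complete Noetherian local~$\bbR$--algebra. A {\em triangular representation} of size~$p$ is a continuous algebra homomorphism~$\theta$ from~$\calA$ to the upper triangular~$p\times p$ matrices over~$C$ such that the diagonal entries of the~$\theta(X_j)$ lie in the maximal ideal.
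\end{definition}

Such matrices form a topologically nilpotent ideal, so that we can prescribe the values of~$\theta$ on any basis of~$V$ freely among them.

\begin{proposition}\label{prop:generic}
Let~$p\geqslant1$. If~$\iota(g)-1$ lies in~$\frb^p$, then~$\theta\iota(g)=1$ for every triangular representation~$\theta$ of size~$p$.
\end{proposition}

\begin{proof}
Let~$\Lambda$ be the localization of the group ring~$\bbR[H^p]$ at its augmentation ideal, and let~$\chi_1,\dots,\chi_p\colon N\to\Lambda^\times$ be the characters that come from the~$p$ factors. Let~$P$ be the polynomial ring over~$\Lambda$ in variables~$c^j_{ik}$, where~$1\leqslant j\leqslant n$ and~$1\leqslant i<k\leqslant p$.

We can build the group of invertible upper triangular matrices from the diagonal group by adding one entry at a time, in order of the distance from the diagonal. Each step is an extension with abelian kernel, and a matrix acts on the kernel for the entry~$(i,k)$ by the ratio of its~$i$--th and~$k$--th diagonal entries. Thus Lemma~\ref{lem:lift} gives a representation~$\rho$ of~$N$ by upper triangular matrices over~$P$, with diagonal~$(\chi_1,\dots,\chi_p)$, such that~$\rho(e_j)$ has the entries~$c^j_{ik}$ above the diagonal.

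Let~$\theta$ be a triangular representation of size~$p$ over~$C$. Its diagonal entries restrict to linear maps~$\ell_i\colon V\to C$, and the diagonal of~$\theta\iota$ consists of the characters~$\exp\ell_i$. There is a homomorphism~$\sigma_\theta\colon P\to C$ that sends~$\chi_i$ to~$\exp\ell_i$, and~$c^j_{ik}$ to the corresponding entry of~$\theta\iota(e_j)$. The uniqueness in Lemma~\ref{lem:lift}, now applied over~$C$, gives~$\theta\iota=\sigma_\theta\rho$. It is therefore enough to prove that~$\rho(g)=1$.

We take~$C=\bbR[[s_1,\dots,s_p]]$ and arbitrary real numbers~$\gamma^j_{ik}$. Let~$\theta(X_j)$ be the logarithm of the upper triangular matrix with diagonal entries~$\exp(s_i\ell(e_j))$ and with the entries~$\gamma^j_{ik}$ above the diagonal. Then~$\ell_i=s_i\ell$, so that the matrices~$\theta(b_j)$ are strictly upper triangular. Hence~$\theta$ vanishes on~$\frb^p$, and we get~$\sigma_\theta\rho(g)=1$.

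The restriction of~$\sigma_\theta$ to~$\Lambda$ does not depend on the~$\gamma^j_{ik}$. It is injective: by~\eqref{eq:irrational}, distinct elements~$(h_1,\dots,h_p)$ of~$H^p$ give distinct linear forms~$\sum s_i\ell(h_i)$, and the exponentials of these are linearly independent. We can thus view each entry of~$\rho(g)-1$ as a polynomial over~$C$ in the variables~$c^j_{ik}$. This polynomial vanishes at all real points, so that it is zero.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let~$p\geqslant1$, and suppose that~$\iota(g)-1$ lies in~$\frb^p$. Then this series contains no word of type~$(p,q)$ with~$q<p$, and its part of type~$(p,p)$ is a linear combination of products
\[
[a,b_{j_1}][a,b_{j_2}]\cdots[a,b_{j_p}].
\]
\end{proposition}

\begin{proof}
Fix a sequence~$(j_1,\dots,j_p)$. Let~$\Phi(s_0,\dots,s_p)$ be the commutative power series in which the coefficient of~$s_0^{k_0}\cdots s_p^{k_p}$ is the coefficient of the word
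\[
a^{k_0}b_{j_1}a^{k_1}\cdots b_{j_p}a^{k_p}
\]
in~$\iota(g)-1$. We claim that~$\Phi$ vanishes when~$s_{i-1}=s_i$, for each~$1\leqslant i\leqslant p$.

We use matrices of size~$p$ over~$C=\bbR[[t_0,\dots,t_{p-1}]][\epsilon]/(\epsilon^2)$, with rows and columns numbered from~$0$ to~$p-1$. In terms of the matrix units, set
\[
M_k=
\begin{cases}
E_{k-1,k}&\text{if }1\leqslant k<i,\\
\epsilon E_{i-1,i-1}&\text{if }k=i,\\
E_{k-2,k-1}&\text{if }i<k\leqslant p.
\end{cases}
\]
Let~$\theta(a)$ be the diagonal matrix with entries~$t_0,\dots,t_{p-1}$, and let~$\theta(b_j)$ be the sum of the~$M_k$ with~$j_k=j$. This defines a triangular representation.

Consider a product of at least~$p$ of the matrices~$M_k$, with powers of~$\theta(a)$ inserted anywhere. If its entry in position~$(0,p-1)$ is non-zero, then each of the~$p-1$ off-diagonal matrices occurs exactly once. The matrix~$M_i$ has to occur as well, and it can do so only once, as~$\epsilon^2=0$. The factors must then be~$M_1,\dots,M_p$ in this order. Consequently, the entry of~$\theta(\iota(g)-1)$ in that position is
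\[
\epsilon\,\Phi(t_0,\dots,t_{i-1},t_{i-1},\dots,t_{p-1}).
\]
It is zero by Proposition~\ref{prop:generic}, and this proves the claim.

Every homogeneous component of~$\Phi$ is therefore divisible by the product of the~$p$ linear forms~$s_{i-1}-s_i$. The components of degree less than~$p$ vanish, and the one of degree~$p$ is a scalar multiple of that product. The product corresponds to~$[a,b_{j_1}]\cdots[a,b_{j_p}]$.
\end{proof}

\section{Orders on knot quandles}\label{sec:knots}

We now return to knots and prove our main result. As in~\cite{PR}, the order comes from leading terms of Magnus expansions in an eigenbasis. The filtration is different, and it gives us control over the size of the eigenvalues.

\begin{theorem}\label{thm:main}
Let~$K$ be a non-trivial knot such that the degree of~$\Delta_K$ is twice the genus and the commutator subgroup of the knot group is residually torsion-free nilpotent. Suppose that~$\Delta_K$ is irreducible over~$\bbQ$ and has only real roots.
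\begin{enumerate}
\item[\upshape(1)] If no root is the negative of another, then~$\rmQ K$ is left-orderable.
\item[\upshape(2)] If all roots are positive, then~$\rmQ K$ is bi-orderable.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses in the first sentence hold for fibered knots, where the commutator subgroup is free. They also hold for two-bridge knots: the degree of the Alexander polynomial of an alternating knot is twice its genus~\cite{Crowell,Murasugi}, and Johnson~\cite{Johnson}, completing work of Mayland, has proved that the commutator subgroup of a two-bridge knot group is residually torsion-free nilpotent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of~(2) implies that of~(1), and we assume the latter throughout.

The knot is prime. Indeed, genus and degree are both additive, so that a decomposition into non-trivial summands would factor~$\Delta_K$ into polynomials of positive degree. By Ryder's theorem, we can identify~$\rmQ K$ with the conjugacy class of meridians, with the operation~$x*y=yxy^{-1}$. Propositions~\ref{prop:basis} and~\ref{prop:Magnus} give an embedding~$\iota\colon N\to\exp\calL$. Fix a meridian~$m$, and set~$\phi(g)=mgm^{-1}$.

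{\em Weights.}
The roots of~$\Delta_K$ are simple and irrational, and they have distinct absolute values. Let~$\tau$ be the one of smallest absolute value. Then~$|\tau|<1$, and~$\tau^{-1}$ is the one of largest absolute value. Choose a basis~$a,b_1,\dots,b_{n-1}$ of~$V$ consisting of eigenvectors of~$\phi$, with eigenvalues~$\tau,\tau_1,\dots,\tau_{n-1}$, where~$\tau_1=\tau^{-1}$. The kernel of~$\ell$ on~$\rmH_1(N;\bbQ)$ is a proper invariant subspace. It is zero because~$\Delta_K$ is irreducible, so that~\eqref{eq:irrational} holds.

The {\em weight} of a word is the product of the eigenvalues of its letters. We order the types~$(p,q)$ lexicographically, comparing~$p$ first. We order the words by their types, and in some arbitrary way within each type. This is a well-order. For~$g\neq1$, the {\em leading word} of~$g$ is the least word that occurs in~$\iota(g)-1$. We write~$c(g)$ for its coefficient and~$w(g)$ for its weight.

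For a type~$\kappa\neq(0,0)$, let~$N_\kappa$ be the set of all~$g$ such that~$\iota(g)-1$ contains only words of type at least~$\kappa$, and let~$[g]_\kappa$ be the part of that series of type~$\kappa$. Types add when we multiply words. It follows that~$N_\kappa$ is a normal subgroup of~$N$, that
\begin{equation}\label{eq:additive}
[gh]_\kappa=[g]_\kappa+[h]_\kappa
\end{equation}
on~$N_\kappa$, and that~$[g]_\kappa$ is unchanged when we conjugate~$g$ by an element of~$N$. In particular, the elements with~$c(g)>0$ form a semigroup that contains exactly one of~$g$ and~$g^{-1}$ for each~$g\neq1$.

The series~$\hat\phi(a)-\tau a$ and~$\hat\phi(b_j)-\tau_jb_j$ are Lie series without linear terms. Each word in them has length at least two and contains one of the letters~$b_i$, so that its type is greater than~$(1,0)$. Hence~$\hat\phi$ multiplies each word by its weight, up to words of greater type. Let~$W$ be the invertible linear operator that multiplies each word by its weight. Every meridian~$x$ lies in~$Nm$. We conclude that conjugation by~$x$ preserves the lowest type that occurs in~$\iota(g)-1$, and that
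\begin{equation}\label{eq:weights}
[x^{\pm1}gx^{\mp1}]_\kappa=W^{\pm1}[g]_\kappa
\end{equation}
for all~$g$ in~$N_\kappa$.

{\em Differences have weight less than one.}
Let~$x$ and~$y$ be distinct meridians, and set~$g=x^{-1}y$. We claim that~$w(g)<1$.

Let~$(p,q)$ be the type of the leading word. If~$p=0$, then that word is~$a$ by~\eqref{eq:modb}, and~$w(g)=\tau<1$. If~$p\geqslant1$, then Proposition~\ref{prop:estimate} gives~$q\geqslant p$, so that
\[
|w(g)|\leqslant|\tau|^{q-p}\leqslant1.
\]
Suppose that~$w(g)=1$. Then~$q=p$, and the leading word involves only the letters~$a$ and~$b_1$. By Proposition~\ref{prop:estimate} again, the part of~$[g]_{(p,p)}$ in these two letters is a non-zero multiple of~$[a,b_1]^p$. It is also a multihomogeneous component of~$\log\iota(g)$, because~$(\iota(g)-1)^2$ lies in~$\frb^{2p}$. Therefore, it is a Lie polynomial, hence primitive for the usual coproduct. By the binomial formula, the~$p$--th power of the primitive element~$[a,b_1]$ is primitive only for~$p=1$. Thus the leading word has type~$(1,1)$, and~$\iota(g)$ has no linear part.

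We can write~$y=hxh^{-1}$ with~$h$ in~$N$, and then~$g=(x^{-1}hx)h^{-1}$. The class of~$g$ in~$V$, which is zero, is the image of the class of~$h$ under~$\phi^{-1}-1$. As~$1$ is not a root of~$\Delta_K$, the class of~$h$ is zero as well. Together with~\eqref{eq:modb}, this shows that~$h$ lies in~$N_{(1,1)}$. Now~\eqref{eq:additive} and~\eqref{eq:weights} give
\[
[g]_{(1,1)}=(W^{-1}-1)[h]_{(1,1)}.
\]
No word of weight~$1$ occurs on the right hand side. This contradiction proves the claim.

{\em The order.}
For distinct meridians, we declare~$x<y$ if~$c(x^{-1}y)>0$. This is a linear order, because~$x^{-1}z=(x^{-1}y)(y^{-1}z)$.

Suppose that~$x<y$, set~$g=x^{-1}y$, and let~$\kappa$ be the type of its leading word. For every meridian~$z$, we have
\[
(z*x)^{-1}(z*y)=x\,(z^{-1}gz)\,g^{-1}x^{-1}.
\]
This element lies in~$N_\kappa$, and its part of type~$\kappa$ is
\[
W(W^{-1}-1)[g]_\kappa=(1-W)[g]_\kappa.
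\]
Since~$w(g)<1$, it has the same leading word as~$g$, with the positive coefficient~$(1-w(g))c(g)$. Hence~$z*x<z*y$, and this proves~(1).

Finally, the element
\[
(x*z)^{-1}(y*z)=zgz^{-1}
\]
has the leading coefficient~$w(g)c(g)$. If all roots are positive, then so is~$w(g)$, and we get~$x*z<y*z$. This proves~(2).
\end{proof}

\begin{corollary}\label{cor:genus_one}
Let~$K$ be a two-bridge knot of genus one whose determinant is not a square. Then~$\rmQ K$ is bi-orderable if and only if the roots of~$\Delta_K$ are real.
\end{corollary}

\begin{proof}
The knot is a double twist knot, with~$2r$ and~$2s$ half twists for some non-zero integers~$r$ and~$s$, and~$\Delta_K(t)=rs(t-1)^2+t$. The discriminant is~$1-4rs$, and its absolute value is the determinant. If~$rs>0$, then the roots are not real, all crossings in the standard diagram have the same sign, and Proposition~\ref{prop:positive} applies. If~$rs<0$, then the roots are real, positive, and irrational, and Theorem~\ref{thm:main} applies.
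\end{proof}

\begin{examples}
The twist knots with Alexander polynomial~$kt^2-(2k+1)t+k$ have bi-orderable quandles whenever~$k\geqslant1$ and~$4k+1$ is not a square. The first two are the figure-eight knot and~$8_1$. The corollary also covers~$8_3$, which has determinant~$17$.

The fibered knot~$8_{12}$ has the polynomial~$t^4-7t^3+13t^2-7t+1$, which is irreducible modulo~$2$. Its roots satisfy~$t+t^{-1}=(7\pm\sqrt5)/2>2$, so that they are real and positive. Its quandle is bi-orderable, too.

The polynomial~$t^4+t^3-5t^2+t+1$ is also irreducible modulo~$2$. Its roots satisfy~$t+t^{-1}=(-1\pm\sqrt{29})/2$. They are real, with distinct absolute values, and two of them are negative. By Burde's theorem~\cite{Burde}, every monic symmetric integer polynomial with value~$\pm1$ at~$1$ belongs to a fibered knot. Every fibered knot with this particular polynomial has a left-orderable quandle.
\end{examples}

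Elhamdadi, Nunez, Singh, and Swain~\cite{ENSS} proved that the integral quandle rings of free quandles have only trivial idempotents. We obtain the same conclusion for our knots.

\begin{corollary}
Let~$K$ be as in part~{\upshape(2)} of Theorem~\ref{thm:main}. Then the non-zero idempotents of~$\bbZ[\rmQ K]$ are the elements of~$\rmQ K$. Every quandle~$Q$ with~$\bbZ[Q]\cong\bbZ[\rmQ K]$ is isomorphic to~$\rmQ K$.
\end{corollary}

\begin{proof}
The first statement is Proposition~\ref{prop:idempotents}. It implies that a ring isomorphism sends~$Q$ into~$\rmQ K$. Both sets are bases, so that this map is a bijection, and it preserves the operation.
\end{proof}

\begin{remark}\label{rem:limits}
We cannot simply drop irreducibility from Theorem~\ref{thm:main}. A left order forces the map~$x\mapsto m_x$ to be injective, so that no composite knot has a left-orderable quandle. For instance, the connected sum of two figure-eight knots is fibered, with only positive real roots, and its group is bi-orderable by~\cite{PR}, but its quandle has no left order. Our results do not decide bi-orderability for the quandle of~$6_1$, whose polynomial~$(2t-1)(t-2)$ is reducible, or for that of~$6_2$, whose polynomial has both real and non-real roots.
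\end{remark}

\end{document}
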